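\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\theoremstyle{remark}
\newtheorem{Rem}[Th]{Remark}
\numberwithin{equation}{section}

\def\inv{^{-1}}
\def\Z{\mathbf Z}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[The palindromic and primitive widths]{A short determination of the palindromic and primitive widths of a free group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Introduction}

The \emph{width} of a group with respect to a generating set $S$ is the least $k$ such that every element is a product of at most $k$ members of $S$, or $\infty$ if there is no such $k$. We consider two generating sets of a free group $F$ with basis $X$. One consists of the \emph{palindromes}, the reduced words in $X^{\pm1}$ that are unchanged by reversal. The other consists of the \emph{primitive} elements, those that belong to some basis of $F$. The corresponding widths are called \emph{palindromic} and \emph{primitive}.

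Both were determined by Bardakov, Shpilrain and Tolstykh \cite{BST}. For non-abelian $F$ the palindromic width is always infinite, while the primitive width is infinite in finite rank and equals two in infinite rank. They treat palindromes with a function that compares the lengths of neighbouring syllables. They treat primitive elements separately, by means of Whitehead's lemma \cite{Wh}: the Whitehead graph of a cyclically reduced primitive word is disconnected or has a cut vertex.

The shortest later proofs for the primitive width that we know are those of Brandenbursky and Marcinkowski \cite[Section 3]{BM} and of Chu, Domat, Gao, Prasanna and Wright \cite[Section 2]{CDGPW}. They use the counting quasi-homomorphisms of Brooks \cite{Br} (see also Rhemtulla \cite{Rh}), and they too quote Whitehead's lemma, which carries most of the difficulty. That lemma has been proved with three-manifolds \cite{Wh,St}, with foldings of graphs \cite{HW,Wi}, and by comparing two trees or two normal forms \cite{Di1,Di2}. Both widths can also be bounded below by the automorphism-invariant quasi-homomorphisms of Fournier-Facio and Wade \cite{FW}, but their construction is much less elementary.

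Our aim is a proof from first principles, which needs neither Whitehead's lemma nor any graph. It rests on two simplifications. First, a single counting function serves for both widths. Second, the only fact needed about primitive elements is that \emph{a cyclically reduced primitive word omits some reduced word of length two}, and an omitted word can be pointed out directly.

In Section 1 we define the counting function and settle the palindromic width (Theorem \ref{pal}). The function is a combination of two of Brooks's, arranged to change sign under reversal, as the function in \cite{BST} does.

In Section 2 we find the omitted word (Lemma \ref{omit}) and settle the primitive width (Theorem \ref{prim}). The statement of Lemma \ref{omit} is not new, being a consequence of Whitehead's lemma. Its proof borrows two ideas from Dicks \cite{Di1,Di2}: to colour elements by the beginning of a second normal form, and to look at the farthest change of colour. Since we seek only one missing subword, the rest of his argument shrinks to a few lines. We also recover the further result of \cite{BST} on words whose Whitehead graph has a cut vertex, even when factors of all three kinds are mixed (Corollary \ref{mixed}).

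\section{The palindromic width}

Let $F$ be a free group with basis $X$. A \emph{letter} is an element of $X^{\pm1}$. We identify each $g\in F$ with its reduced word, and write $|g|$ for its length and $\bar g$ for its reverse. A product of reduced words is called \emph{reduced} if no cancellation occurs in it.

\begin{Th}\label{pal}
Every non-abelian free group has infinite palindromic width.
\end{Th}

\begin{proof}
Fix distinct $x,y\in X$ and a reduced word $v$ that begins with $y$ and ends with $y\inv$. Any such word will do here, for instance $yxy\inv$; in Section 2 we shall be more selective. Put
\[
u=x^{|v|}v,\qquad \ell=|u|.
\]
The words $u$, $\bar u\inv$, $u\inv$, $\bar u$ are distinct, since they begin with $x$, $x\inv$, $y$, $y\inv$ respectively. Give the first two the weight $1$, the last two the weight $-1$, and all other words of length $\ell$ the weight $0$. For $g\in F$, let $\Delta(g)$ be the sum of the weights of all subwords of $g$ of length $\ell$, one for each starting position. Inversion and reversal both change the sign of every weight, so
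\begin{equation}\label{odd}
\Delta(g\inv)=\Delta(\bar g)=-\Delta(g).
\end{equation}

\begin{Lem}\label{count}
Let $m\ge1$. If $u^m=g_1\cdots g_r$ and $\Delta(g_1)+\dots+\Delta(g_r)=0$, then $m\le 3\ell r$.
\end{Lem}

\begin{proof}
If a product $gh$ is reduced, then $\Delta(gh)$ differs from $\Delta(g)+\Delta(h)$ by at most $\ell$, because fewer than $\ell$ subwords of length $\ell$ straddle the junction. For arbitrary $g$ and $h$ there are reduced products $g=g'c$, $h=c\inv h'$ and $gh=g'h'$. Applying the estimate to these three, and using $\Delta(c)+\Delta(c\inv)=0$, we get
\[
|\Delta(gh)-\Delta(g)-\Delta(h)|\le 3\ell .
\]
Hence the hypotheses give $\Delta(u^m)\le 3\ell r$.

On the other hand, in the reduced word $u^m=x^{|v|}v\cdots x^{|v|}v$ the only subwords $x^{\pm|v|}$ are the displayed blocks $x^{|v|}$, and none of them is preceded by $y$. Since $u\inv$ ends with $x^{-|v|}$ and $\bar u$ ends with $yx^{|v|}$, neither of them occurs in $u^m$. Thus $\Delta(u^m)\ge m$.
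\end{proof}

By \eqref{odd}, $\Delta$ vanishes on palindromes. So by Lemma \ref{count} it takes at least $m/(3\ell)$ palindromes to express $u^m$, and the theorem follows.
\end{proof}

\section{The primitive width}

\begin{Th}\label{prim}
The primitive width of a non-trivial free group $F$ is infinite if $F$ has finite rank, and equals two if $F$ has infinite rank.
\end{Th}

\begin{proof}
Infinite rank is handled as in \cite{BST}. Given $g\in F$, choose $x\in X$ such that $x^{\pm1}$ does not occur in $g$. Replacing $x$ by $gx$ turns $X$ into another basis, so $g=(gx)x\inv$ is a product of two primitive elements. One factor does not always suffice: $x^2$ is not primitive, since no homomorphism $F\to\Z$ sends it to $1$.

If $F=\langle x\rangle$, the only primitive elements are $x^{\pm1}$, and $x^m$ needs $|m|$ of them.

Now let $F$ have finite rank $n\ge2$. Call a reduced word \emph{full} if every reduced word of length two occurs in it. The inverse and the reverse of a full word are full.

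\begin{Lem}\label{omit}
A cyclically reduced primitive word $w\in F$ is not full.
\end{Lem}

\begin{proof}
Choose a basis $Y$ containing $w$, and an element $z\ne w$ of $Y$. Colour $g\in F$ red if its reduced expression in the basis $Y$ begins with $z$, and blue otherwise. Write $g\sim h$ if $g$ and $h$ have the same colour. Right multiplication by $w^{\pm1}$ only appends or deletes a final $Y$-letter other than $z^{\pm1}$, so
\begin{equation}\label{inv}
gw\sim g\sim gw\inv\qquad\text{for all } g\in F.
\end{equation}
Moreover, $ga\not\sim g$ for only finitely many pairs $(g,a)\in F\times X^{\pm1}$. Indeed, once $g$ is longer than $a$ with respect to $Y$, the first $Y$-letter of $g$ survives in $ga$.

From now on all words are written in the basis $X$. As $1$ is blue and $z$ is red, the colour changes somewhere along the prefixes of $z$. Hence there is a \emph{longest} reduced word $ga$, with last letter $a$, such that $ga\not\sim g$. Farther out, appending a letter without cancellation never changes the colour. Therefore
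\begin{equation}\label{far}
gs\sim ge\quad\text{if the product $gs$ is reduced and $s$ begins with the letter $e$.}
\end{equation}

Since $w$ is cyclically reduced, $w$ and $w\inv$ begin with different letters, so at least one of the products $gw$, $gw\inv$ is reduced. Replacing $w$ by $w\inv$ if necessary, we may assume that $gw$ is reduced. Let $b$ be the first letter of $w$. By \eqref{far} and \eqref{inv} we have $gb\sim gw\sim g$. In particular $b\ne a$, so $a\inv b$ is a reduced word.

Suppose that $a\inv b$ occurs in $w$. Then $w=s\inv t$, where $s$ begins with $a$ and $t$ begins with $b$. The products $gs$ and $gt$ are reduced, because $ga$ and $gb$ are. By \eqref{far} and \eqref{inv},
\[
ga\sim gs\sim gsw=gt\sim gb\sim g,
\]
contrary to the choice of $ga$.
\end{proof}

We now take the word $v$ of Section 1 to be full. To build such a word, list all reduced words of length two, put $y$ at the front of the list and $y\inv$ at its end, and between each two neighbours insert a letter that cancels with neither. This is possible because at most two of the $2n\ge4$ letters are excluded. All four words of non-zero weight are then full, so
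\begin{equation}\label{zero}
\Delta(w)=0\qquad\text{whenever $w$ is not full.}
\end{equation}

Every primitive element has the form $c\cdot w\cdot c\inv$ with $w$ cyclically reduced and primitive. By Lemma \ref{omit}, \eqref{zero} and \eqref{odd}, the values of $\Delta$ on these three factors add up to zero. So if $u^m$ is a product of $k$ primitive elements, then Lemma \ref{count} applies with $r=3k$ and gives $k\ge m/(9\ell)$. Since $m$ is arbitrary, the primitive width of $F$ is infinite.
\end{proof}

It remains to recover the statement about Whitehead graphs. The \emph{Whitehead graph} of a reduced word has the letters as its vertices, with an edge from $a$ to $b\inv$ for each subword $ab$. For $F$ of finite rank $n\ge2$, let $W_n$ be the set of words whose graph has a cut vertex.

\begin{Cor}\label{mixed}
Let $F$ have finite rank $n\ge2$, and let $v$ be full. If $u^m$ is a product of $k$ elements, each of which is a palindrome, a primitive element or a conjugate of a member of $W_n$, then $k\ge m/(9\ell)$. In particular, $F$ has infinite width with respect to the union of these three sets, and hence with respect to $W_n$.
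\end{Cor}

\begin{proof}
In the graph of a full word any two vertices are adjacent, so no member of $W_n$ is full. Thus each of the $k$ factors has the form $cwc\inv$ with $\Delta(w)=0$, and Lemma \ref{count} applies with $r=3k$.
\end{proof}

\begin{Rem}
Cyclic reduction cannot be dropped from Lemma \ref{omit}, because every reduced word is a subword of some conjugate of a letter (compare \cite[Section 3]{BM}). The arXiv version of \cite{BST} applies Whitehead's lemma without this restriction. In the proof above, the conjugating words are accounted for by the identity $\Delta(c)+\Delta(c\inv)=0$.
\end{Rem}

\end{document}
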